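\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.} }

\begin{document}
\begin{center}
{\bf ENUMERATIVE INVARIANTS OF EVERY GENUS IN $\PP^n$\\ WITH FEW CONSTRAINTS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove a duality for the number of degree $d$, genus $g$ curves in $\PP^n$ meeting $k$ general linear spaces, with either fixed or unspecified complex structure. It expresses this number through a family of curves in $\PP^{k-d+g-2}$ that does not depend on $n$. In positive genus the number vanishes unless $k\ge d-g+4$, and for this minimal $k$ the dual curves are plane. An equivariant form of the Caporaso--Harris recursion then computes all the minimal invariants with unspecified complex structure, in every genus and every dimension. For elliptic curves with fixed $j$ invariant we obtain a closed formula.
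\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

How many curves of degree $d$ and genus $g$ in $\PP^n$ meet a given collection of general linear spaces? For $g=0$ the question is answered by the recursions of Kontsevich--Manin \cite{KM} and Ruan--Tian \cite{RT}. In positive genus one may either fix the complex structure of the curve or leave it unspecified.

With fixed complex structure, genus one was settled by Pandharipande \cite{P} in $\PP^2$ and by Ionel \cite{I} in every $\PP^n$. Zinger went on to genus two in $\PP^2$ and $\PP^3$, and to genus three in $\PP^2$ \cite{Z1,Z2}. With unspecified complex structure, Caporaso and Harris \cite{CH} counted plane curves of every genus, and Getzler \cite{G} (for $n=3$) and Vakil \cite{V} counted elliptic curves. For arbitrary $g$ and $n$, the interpolation theorems \cite{ALY,LV} decide whether a curve of general moduli through general points exists, and Lian \cite{Li} solves the different problem in which the preimages of the points are fixed too. We know of no published count of curves of arbitrary genus spanning $\PP^n$, $n\ge3$, under general incidence conditions.

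The usual approach starts from a Gromov--Witten invariant and subtracts the contributions of degenerate maps. As Ionel observes, the work grows very quickly with $n$ already in genus one. We avoid these contributions by replacing $\PP^n$ with another projective space, whose dimension is governed by the \emph{number} of constraints.

\medskip
To treat both problems together, fix an irreducible subvariety $Z$ of the moduli space of smooth complex curves of genus $g$, for instance the whole space or one point. Put
\[
\delta=\dim Z-\dim\operatorname{Aut}(C),\qquad [C]\in Z.
\]
Thus $\delta=3g-3$ for unspecified complex structure and $\delta=-1$ for fixed $j$ invariant. Let $d\ge g+1$ and $k\ge3$, and let $\Lambda_1,\dots,\Lambda_k\subset\PP^n$ be general linear spaces of dimensions $a_1,\dots,a_k$, where
\begin{equation}\label{dim}
\sum_{i=1}^k(n-1-a_i)=(n+1)(d+1-g)+\delta+g-1 .
\end{equation}
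Let $N_d(a)$ be the number of isomorphism classes of degree $d$ maps $f:(C,p_1,\dots,p_k)\to\PP^n$ with $[C]\in Z$, the $p_i$ distinct, $H^1(f^*\cO(1))=0$ and $f(p_i)\in\Lambda_i$. The condition on $H^1$ is automatic if $d\ge2g-1$. If also $d\ge g+2$ and all $a_i\le n-2$, then $N_d(a)$ is the number of irreducible degree $d$ curves with normalization in $Z$ that meet every $\Lambda_i$ (Lemma \ref{kleiman}).

Set
\[
e=k-d+g-1,\qquad d'=2g-2+k-d=g+e-1 .
\]
Let $X'$ be the cycle on $(\PP^{e-1})^k$ swept out by the points $(f(p_1),\dots,f(p_k))$, as $f$ runs over the pointed maps of the same kind of degree $d'$ to $\PP^{e-1}$ (Section \ref{setup}). Let the diagonal torus act on $\CC^e$ with weights $x_1,\dots,x_e$, and let $u_i$ be the equivariant class $c_1(\cO(-1))$ on the $i$th factor. Since $\prod_\alpha(x_\alpha-u_i)=0$, the class $u_i$ is invertible once $x_1\cdots x_e$ is inverted.

\begin{theorem}\label{dual}
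Suppose $e\ge2$. For every $g$, $Z$ and $n$, the invariant $N_d(a)$ of $\PP^n$ is the coefficient of $(x_1\cdots x_e)^{-(n+e+1)}$ in the Laurent polynomial
\[
\prod_{\alpha<\beta}\Big(1-\frac{x_\alpha}{x_\beta}\Big)\int_{X'}u_1^{-a_1-1}\cdots u_k^{-a_k-1}.
\]
\end{theorem}

For $g\ge1$ the invariant vanishes when $k\le d-g+3$ (Lemma \ref{vanish}). We call the problems with $k=d-g+4$ \emph{minimal}. For these $e=3$, and the dual curves are plane curves of degree $g+2$. Let $V$ be the closure, in the projective space of such curves, of the family given by general line bundles of degree $g+2$ on the curves of $Z$. It has dimension $D=\delta+g+8$. Let $\eta$ be the equivariant hyperplane class, and define integers $\sigma_\nu$ by expanding in Schur polynomials:
\begin{equation}\label{sigma}
\int_V\eta^{D+l}=\sum_{|\nu|=l}\sigma_\nu\,s_\nu(x_1,x_2,x_3).
\end{equation}
Write $K_{\lambda,a}$ for the Kostka number of shape $\lambda$ and content $a$, taken to be zero if $\lambda$ or $a$ has a negative entry. Write $1_I$ for the indicator vector of a set $I$.

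\begin{theorem}\label{minimal}
Suppose $k=d-g+4$, and put $\rho=n+g-d$. For every $g$, $Z$ and $n$,
\begin{equation}\label{main}
N_d(a)=\sum_{I\subset\{1,\dots,k\}}\ \sum_{|\nu|=k-D-|I|}(-g-2)^{|I|}\;\sigma_\nu\;K_{\nu+(\rho,\rho,\rho),\;a-1_I}.
\end{equation}
For unspecified complex structure, the $\sigma_\nu$ are computed in every genus by the recursion (\ref{rec}). For fixed $j$ invariant they are given by the closed formula (\ref{closed}).
\end{theorem}

When all the constraints are points, a single term survives.

\begin{prop}\label{points}
For $g\ge1$ and $l\ge0$, the number of genus $g$ curves of degree $5g+1+3l$ through $4g+5+3l$ general points of $\PP^{4g+1+2l}$ is $\sigma_{(l,l,l)}$.
\end{prop}

For example, $23940$ genus two curves of degree $14$ pass through $16$ general points of $\PP^{11}$. In the same way, $900$ elliptic curves of degree $8$ with a given $j\ne0,1728$ pass through $11$ general points of $\PP^6$.

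These results fall short of a solution of the whole problem. For $k\ge d-g+5$ the dual curves are not plane, and Theorem \ref{dual} only reduces all dimensions $n$ to finitely many constants (Corollary \ref{kostka}). For a fixed complex structure of genus $g\ge2$ we reduce the minimal problems to the plane, but we do not compute all the $\sigma_\nu$.

\medskip
The geometric input is Coble's association of point sets \cite{C}, in the form of Goppa's lemma \cite{EP}. Coble used it to find the elliptic sextic through nine points of $\PP^5$, and the same argument gives the case $l=0$ of Proposition \ref{points}. Association has since been applied to surfaces \cite{DP,Iw}, and the map $S$ of Section \ref{goppa} is studied in \cite{MC}. We borrow from \cite{FNR,BF,LPST} the use of equivariant classes of varieties of matrices to count configurations. The recursion of Section \ref{recursion} rests on the degeneration theorems of \cite{CH}, which are recalled in the Appendix.

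\section{Duality}

\subsection{Setup}\label{setup}

If $\varphi$ is a morphism from an irreducible variety $A$, let $\varphi_*[A]$ denote the closure of the image, multiplied by the degree of $\varphi$ onto it. We set $\varphi_*[A]=0$ when the general fiber has positive dimension. This operation is compatible with composition, and with pullback to vector bundles and to principal bundles with connected group. Equivariant classes are those of \cite{EG}.

Put $m=d+1-g\ge2$, so that $k=m+e$. The triples $(C,p,L)$, with $[C]\in Z$, distinct points $p=(p_1,\dots,p_k)$ and $\deg L=d$, form an irreducible variety of dimension $\delta+g+k$. Let $B_d$ be a dense open subset on which
\begin{itemize}
\item $(C,p)$ has no nontrivial automorphisms;
\item $L$ is nonspecial and has no base points;
\item $H^0(L)\to\bigoplus_iL_{p_i}$ has maximal rank.
\end{itemize}
Over $B_d$ there is a universal curve, with a universal line bundle trivialized along $p_1$. The pointed maps $f$ to $\PP^n$ with $(C,p,f^*\cO(1))\in B_d$ form a dense open subset $\cM_d(\PP^n)$ of a projective bundle over $B_d$, with fibers $\PP(H^0(L)^{n+1})$. Define
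\[
X_d(\PP^n)=\ev_*[\cM_d(\PP^n)],\qquad \ev(f)=(f(p_1),\dots,f(p_k)).
\]
This cycle does not change when $B_d$ is shrunk. The cycle in Theorem \ref{dual} is $X'=X_{d'}(\PP^{e-1})$. Let $H_i$ be the hyperplane class on the $i$th factor of $(\PP^n)^k$.

\begin{lemma}\label{kleiman}
We have $N_d(a)=\int_{X_d(\PP^n)}\prod_iH_i^{n-a_i}$. If $d\ge g+2$ and all $a_i\le n-2$, then the maps counted by $N_d(a)$ are birational onto their images, and these images are distinct.
\end{lemma}

\begin{proof}
The space of all pointed maps with nonspecial $f^*\cO(1)$ is irreducible, and by (\ref{dim}) its dimension is $\sum(n-a_i)$. By Kleiman's theorem \cite{Kl} for the group $PGL_{n+1}^k$, the solutions are finite in number, reduced, and contained in any dense open subset chosen in advance. The same theorem, applied to the closure of the image of $\ev$, gives the formula.

If a nonspecial $L$ fails to separate two points $q,q'$, then $L\cong K_C(q+q'-\xi)$ with $\xi$ effective of degree $2g-d$. For $d\ge g+2$ the data $(q,q',\xi)$ depend on at most $g$ parameters, so a general $L$ has only finitely many such pairs. Hence a general map to $\PP^n$, $n\ge2$, is birational onto its image, and general marked points go to smooth points of the image.

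It remains to see that the image meets $\Lambda_i$ only at $f(p_i)$. Put $c=n-a_i\ge2$. The maps satisfying the other constraints, with $p_i$ forgotten, depend on $c-1$ parameters. Pairs of distinct points on their images depend on at most $c+1<2c$ parameters, so a general $\Lambda_i$ contains no such pair.
\end{proof}

\step{Outline of the proof of Theorem \ref{dual}}
Evaluating the sections of $L$ at the marked points gives a cycle $\cY$ in a Grassmannian, which does not depend on $n$. In Section \ref{goppa} we see that degrees $d$ and $d'$ give the same cycle. Section \ref{incidence} recovers $X_d(\PP^n)$ from $\cY$ as the zero locus of a section, with no excess. Section \ref{class} computes the class of $\cY$ from $X'$, and Section \ref{completion} puts the two formulas together.

\subsection{The Goppa cycle}\label{goppa}

Let $\widetilde B_d$ parametrize points of $B_d$ together with trivializations $L_{p_i}\cong\CC$, up to isomorphism. It has dimension $\delta+g+2k-1$, and the torus $T=(\CC^*)^k$ acts by rescaling the trivializations. For $\beta\in\widetilde B_d$ let $S(\beta)\subset\CC^k$ be the image of $H^0(L)$.

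Let $\widehat\cM_d(\PP^n)\to\cM_d(\PP^n)$ be the principal $T$-bundle of lifts of the points $f(p_i)$ to nonzero vectors of $\CC^{n+1}$. These vectors are the columns of an $(n+1)\times k$ matrix $A$. They also trivialize $f^*\cO(1)$ at the $p_i$, so they define a point $\beta$, and the rows of $A$ lie in $S(\beta)$. Conversely, $\beta$ and $n+1$ sections of $L$ without common zeros determine a point of $\widehat\cM_d(\PP^n)$.

\begin{lemma}\label{vanish}
If $g\ge1$ and $k\le d-g+3$, then $N_d(a)=0$.
\end{lemma}

\begin{proof}
The subspace $S(\beta)$ has codimension at most $2$, so it varies in a Grassmannian of dimension less than $2k-1$. On the other hand $\dim\widetilde B_d\ge2k-1$. Thus every $\beta$ lies on a positive dimensional fiber of $S$. As $\beta$ moves in this fiber, the sections defining a map can be moved with it so that $A$ stays fixed. Therefore $\ev$ has positive dimensional fibers and $X_d(\PP^n)=0$.
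\end{proof}

From now on $e\ge2$, so that $H^0(L)\cong S(\beta)$. Put $L'=K_C(p_1+\dots+p_k)\otimes L^{-1}$, a line bundle of degree $d'$. The residue identifies $L'_{p_i}$ with $L_{p_i}^*$. After shrinking $B_d$ and $B_{d'}$, we obtain an isomorphism $\beta\mapsto\beta'$ from $\widetilde B_d$ to $\widetilde B_{d'}$.

\begin{lemma}[Goppa]\label{goppalemma}
$S(\beta')=S(\beta)^\perp$ for the standard pairing on $\CC^k$.
\end{lemma}

\begin{proof}
The product of a section of $L$ and a section of $L'$ is a differential with at most simple poles at the $p_i$, and its residues add up to zero. The two subspaces are therefore orthogonal. Their dimensions $m$ and $e$ add up to $k$.
\end{proof}

Let $\cY$ be the pushforward of $[\widetilde B_d]$ to $\Gr(e,k)$ under $\beta\mapsto S(\beta)^\perp$. It is a $T$-invariant cycle. By Lemma \ref{goppalemma} it also equals $S_*[\widetilde B_{d'}]$.

\subsection{The incidence conditions}\label{incidence}

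On $(\PP^n)^k$ let $E=\bigoplus_i\cO(-H_i)$. Let $\pi:G=\Gr(e,E)\to(\PP^n)^k$ be the Grassmann bundle, and $R\subset\pi^*E$ its tautological subbundle. A matrix $A$ with nonzero columns identifies the corresponding fiber of $E$ with $\CC^k$, and two such identifications differ by an element of $T$. Hence $\cY$ defines a cycle $\cY_E$ on $G$, with fiber $\cY$.

\begin{prop}\label{euler}
$X_d(\PP^n)=\pi_*\big(c_e(R^*)^{n+1}\cap\cY_E\big)$ in the Chow group of $(\PP^n)^k$.
\end{prop}

\begin{proof}
The sum of the inclusions $\cO(-H_i)\subset\cO^{n+1}$ restricts to a section of $\operatorname{Hom}(R,\cO^{n+1})$. In the trivialization given by $A$, this section is the restriction $A|_R$. The pairs $(R,A)$ with $A|_R=0$ form a vector bundle $\mathcal N$ of rank $(n+1)m$ over $\Gr(e,k)$. Consequently, over any subvariety $Y\subset\Gr(e,k)$, the section is regular, and its zero scheme is the open part of $\mathcal N|_Y$ where all columns are nonzero.

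The equation $A|_{S(\beta)^\perp}=0$ says that the rows of $A$ lie in $S(\beta)\cong H^0(L)$. So $\widehat\cM_d(\PP^n)$ is a dense open subset of the pullback of $\mathcal N$ to $\widetilde B_d$. Dividing by $T$, we find that the cycle of zeros of our section on $\cY_E$ is the pushforward of $[\cM_d(\PP^n)]$ to $G$. Now apply $\pi_*$.
\end{proof}

\subsection{The class of the Goppa cycle}\label{class}

Regard the $H_i$ for a moment as formal variables, and set
\begin{equation}\label{P}
P(x;H)=\int_{X'}\prod_{i=1}^k\frac{\prod_{\alpha=1}^e(x_\alpha-H_i)}{u_i-H_i}.
\end{equation}
The $i$th factor is the top Chern class of $\CC^e/\cO(-1)$, twisted by a character of weight $-H_i$. Hence $P$ is a polynomial with integer coefficients, symmetric in $x$.

\begin{prop}\label{classY}
$\cY_E=P(x;H)\cap[G]$, where $x_1,\dots,x_e$ are the Chern roots of $R^*$.
\end{prop}

\begin{proof}
Let $GL_e\times T$ act on the space $(\CC^e)^k$ of $e\times k$ matrices with weights $x_\alpha-H_i$. Let $\widehat X'$ be the closure of the cycle of matrices whose columns lift a point of $X'$. It is the birational image of the total space of $\bigoplus_i\cO(-1)$ over $X'$, under the projection $(\PP^{e-1}\times\CC^e)^k\to(\CC^e)^k$. That total space is cut out by the tautological sections of the $k$ quotient bundles. So the equivariant class of $\widehat X'$ is $P$.

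We also know that $\widehat X'$ is the pushforward of $\widehat\cM_{d'}(\PP^{e-1})$. A general point of this space consists of a point $\beta'$ and a basis of $S(\beta')$. Thus, on the open set of matrices of rank $e$, the cycle $\widehat X'$ is the pullback of $\cY=S_*[\widetilde B_{d'}]$ under the map taking a matrix to its row space.

On $G$, the inclusion $R\subset\pi^*E$ is a section of $\bigoplus_iR^*\otimes\cO(-H_i)$. In frames for $R^*$ and for the $\cO(-H_i)$, it is a matrix with row space $R$. This defines a smooth equivariant map from the frame bundle to the space of matrices, and the pullback of $\widehat X'$ descends to $\cY_E$. The claim follows.
\end{proof}

\subsection{Completion of the proof}\label{completion}

By Lemma \ref{kleiman} and Propositions \ref{euler} and \ref{classY}, the number $N_d(a)$ is the coefficient of $H_1^{a_1}\cdots H_k^{a_k}$ in $\pi_*\big((x_1\cdots x_e)^{n+1}P\big)$.

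For a symmetric polynomial $\phi$, the localization formula gives
\[
\pi_*\phi=\sum_{|J|=e}\frac{\phi(H_J)}{\prod_{i\in J,\,j\notin J}(H_i-H_j)}
=\frac1{e!}\,\big[(x_1\cdots x_e)^{-1}\big]\ \frac{\phi(x)\prod_{\alpha\ne\beta}(x_\alpha-x_\beta)}{\prod_{\alpha,i}(x_\alpha-H_i)}.
\]
Here brackets denote a coefficient, and the last fraction is expanded in powers of the $H_i$. The second equality is the residue theorem in each $x_\alpha$. By (\ref{P}),
\begin{equation}\label{psi}
\Psi:=\big[H_1^{a_1}\cdots H_k^{a_k}\big]\ \frac{P(x;H)}{\prod_{\alpha,i}(x_\alpha-H_i)}=\int_{X'}u_1^{-a_1-1}\cdots u_k^{-a_k-1}.
\end{equation}
Therefore $N_d(a)$ is the constant term of
\[
\frac1{e!}\,(x_1\cdots x_e)^{n+e+1}\,\Psi\prod_{\alpha\ne\beta}\Big(1-\frac{x_\alpha}{x_\beta}\Big).
\]
By Weyl's integration formula, this is the multiplicity of $\det^{-(n+e+1)}$ in $\Psi$, regarded as a virtual character of $GL_e$. By Weyl's character formula, the same multiplicity is the coefficient in Theorem \ref{dual}. \qed

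\begin{cor}\label{kostka}
Write $P=\sum p_{\nu,\kappa}\,s_\nu(x)H^\kappa$. The integers $p_{\nu,\kappa}$ depend only on $g,Z,d,k$. With $\rho=n+g-d$, we have
\begin{equation}\label{kostkasum}
N_d(a)=\sum_{\nu,\kappa}p_{\nu,\kappa}\,K_{\nu+(\rho,\dots,\rho),\;a-\kappa}.
\end{equation}
In particular, for fixed $g,Z,d,k$, the invariant is a piecewise polynomial function of $n,a_1,\dots,a_k$, with finitely many polyhedral pieces.
\end{cor}

\begin{proof}
Put $y_\alpha=1/x_\alpha$. Let $h_l$ be the complete symmetric polynomial, with $h_l=0$ for $l<0$. By (\ref{psi}),
\[
\Psi=(y_1\cdots y_e)^k\sum_{\nu,\kappa}p_{\nu,\kappa}\,s_\nu(x)\prod_ih_{a_i-\kappa_i}(y).
\]
The characters $s_\nu(x)$ and $s_\nu(y)$ are dual, and $n+e+1-k=\rho$. So each term contributes the multiplicity of $s_{\nu+(\rho,\dots,\rho)}(y)$ in $\prod_ih_{a_i-\kappa_i}(y)$, which is the Kostka number shown. By the character formula, it is an alternating sum of $e!$ numbers of nonnegative integer $e\times k$ matrices with prescribed row and column sums. These are unimodular partition functions, hence piecewise polynomial \cite{S}.
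\end{proof}

\section{Computations}

We now prove Theorem \ref{minimal}. A minimal invariant with unspecified complex structure is computed in three steps.
\begin{enumerate}
\item Find the classes $W_j(g,\mu)$ from the recursion (\ref{rec}).
\item Use (\ref{reducible}) and (\ref{exp}) to obtain the numbers $\sigma_\nu$.
\item Substitute them in (\ref{main}).
\end{enumerate}

\step{Notation}
Let $z_1,z_2,z_3$ be the coordinates on $\CC^3$, and let $\PP_t$ be the projective space of forms of degree $t$. The class $\eta=c_1(\cO_{\PP_t}(1))$ restricts to $i_1x_1+i_2x_2+i_3x_3$ at the monomial $z_1^{i_1}z_2^{i_2}z_3^{i_3}$.

\subsection{Reduction to the numbers $\sigma_\nu$}

Take $e=3$ and $t=g+2$. Consider the subscheme of $V\times(\PP^2)^k$ where all $k$ points lie on the curve. It is cut out by $k$ divisors, of classes $\eta-tu_i$. All its fibers over $V$ have dimension $k$, so each of its components dominates $V$. The general fiber is reduced and irreducible, so there is one component, of multiplicity one.

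By the proof of Lemma \ref{kleiman}, a general map in $\cM_t(\PP^2)$ is the normalization of its image. Thus $\cM_t(\PP^2)$ is birational to this component. In particular $\dim V=\delta+g+8=D$, and $X'$ is the pushforward of $\prod_i(\eta-tu_i)\cap[V\times(\PP^2)^k]$.

On one copy of $\PP^2$, localization gives $\int(u-H)^{-1}=\prod_\alpha(x_\alpha-H)^{-1}$. Hence
\[
\int_{\PP^2}u^{-l-1}=y_1y_2y_3\,h_l(y)\qquad(l\ge-1).
\]
It follows that
\begin{align*}
\Psi&=(y_1y_2y_3)^k\int_V\prod_{i=1}^k\big(\eta\,h_{a_i}(y)-t\,h_{a_i-1}(y)\big)\\
&=(y_1y_2y_3)^k\sum_I(-t)^{|I|}\Big(\int_V\eta^{k-|I|}\Big)\prod_{i\in I}h_{a_i-1}(y)\prod_{i\notin I}h_{a_i}(y).
\end{align*}
Insert (\ref{sigma}) and extract the multiplicity as in the proof of Corollary \ref{kostka}. This gives (\ref{main}). \qed

\subsection{Recursive formulas for $\int_V\eta^j$}\label{recursion}

Let $V_{t,g}\subset\PP_t$ be the closure of the locus of irreducible curves of geometric genus $g$. It is irreducible of dimension $3t+g-1$ \cite{H}. So for unspecified complex structure $V=V_{g+2,g}$.

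Define $V^\bullet_{t,g}$ in the same way with reduced curves that may be reducible. The genus of such a curve means $1-\chi(\cO_C)$, where $C$ is its normalization. Put
\[
\Phi_{t,g}=\int_{V_{t,g}}\exp\eta,\qquad\Phi^\bullet_{t,g}=\int_{V^\bullet_{t,g}}\exp\eta .
\]
The components of $V^\bullet_{t,g}$ are the images of products of the $V_{t_i,g_i}$ under multiplication of forms. This map pulls $\eta$ back to the sum of the hyperplane classes, and its degree is the number of permutations of equal factors. Hence
\begin{equation}\label{exp}
1+\sum_{t\ge1,\,g}\Phi^\bullet_{t,g}\,v^tw^{g-1}=\exp\Big(\sum_{t\ge1,\,g}\Phi_{t,g}\,v^tw^{g-1}\Big).
\end{equation}
Adding $c$ to all the $x_\alpha$ leaves the action on $\PP_t$ unchanged and adds $tc$ to $\eta$. So
\begin{equation}\label{shift}
\Phi_{t,g}(x_1,x_2,x_3)=\exp(tx_3)\,\Phi_{t,g}(x_1-x_3,x_2-x_3,0),
\end{equation}
and for the rest of this section we set $x_3=0$.

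The recursion of \cite{CH} fixes general points on a line, which destroys the torus action. We let all the points of contact move instead. Let $\Gamma$ be the line $z_3=0$. Identify a point $q\in\Gamma$ with the linear form $l_q(z_1,z_2)$ vanishing there, and let $\theta$ be the hyperplane class of this projective line of forms. Then
\[
(\theta-x_1)(\theta-x_2)=0,\qquad\int_\Gamma\phi(\theta)=\frac{\phi(x_1)-\phi(x_2)}{x_1-x_2}.
\]
Let $\mu=(\mu_1,\dots,\mu_r)$ be positive integers with sum $|\mu|=t$. Consider the reduced genus $g$ curves that cut $\Gamma$ in $\sum\mu_iq_i$, where the $q_i$ are distinct smooth points of the curve. Let
\[
\cV(g,\mu)\subset\PP_t\times\Gamma^r
\]
be the closure of the set of these curves, together with their points $q_i$. By (A1) of the Appendix it has pure dimension $2t+g-1+r$. Let $W_j(g,\mu)$ be the pushforward of $\eta^j\cap[\cV(g,\mu)]$ to $\Gamma^r$. It is a polynomial in $x_1,x_2,\theta_1,\dots,\theta_r$, and
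\begin{equation}\label{reducible}
\Phi^\bullet_{t,g}(x_1,x_2,0)=\frac1{t!}\sum_{j\ge0}\frac1{j!}\int_{\Gamma^t}W_j\big(g,(1,\dots,1)\big).
\end{equation}
For the empty curve we set $W_0(1,\emptyset)=1$, and $W_j(g,\emptyset)=0$ in all other cases.

\begin{prop}\label{recprop}
For $t=|\mu|\ge1$ we have $W_0(g,\mu)=0$ and
\begin{equation}\label{rec}
W_{j+1}(g,\mu)=\Big(\sum_{i=1}^r\mu_i\theta_i\Big)W_j(g,\mu)+\sum_{J,\,b}\frac{b_1\cdots b_s}{s!}\int_{\Gamma^s}W_j\big(g-s+1,(\mu_J,b)\big).
\end{equation}
The sum is over subsets $J\subset\{1,\dots,r\}$ and sequences $b=(b_1,\dots,b_s)$ of $s\ge0$ positive integers with $|\mu_J|+|b|=t-1$. The integral is over the $s$ new points of contact.
\end{prop}

If $(F,q)\in\cV(g,\mu)$, then $F|_\Gamma=c\prod_il_{q_i}^{\mu_i}$ for some scalar $c$. This defines an invariant section $c$ of a line bundle of class $\eta-\sum\mu_i\theta_i$. It vanishes exactly on the curves containing $\Gamma$. The theorems of \cite{CH} describe its divisor over a general point of $\Gamma^r$, and the next lemma shows that nothing else occurs.

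\begin{lemma}\label{dominant}
Every component $\Delta$ of the divisor $\{c=0\}\subset\cV(g,\mu)$ dominates $\Gamma^r$.
\end{lemma}

\begin{proof}
Regard the pointed normalizations of the curves in $\cV(g,\mu)$ as stable maps with possibly disconnected domain. By properness, $\Delta$ is dominated by an irreducible family of limits $f:(C,p_1,\dots,p_r)\to\PP^2$ of such maps, all of one combinatorial type. Call a \emph{block} a connected component of the union of those components of $C$ that map into $\Gamma$.

We first claim that every connected component of $f^{-1}(\Gamma)$ contains a marked point. In a one parameter smoothing, the preimage of $\Gamma$ is a Cartier divisor whose horizontal part consists of the marked sections. A component without marked points would give a vertical connected component $Q$ of this divisor, with $Q^2=\deg f^*\cO(1)|_Q\ge0$. By Zariski's lemma, $Q$ would be supported on a whole connected component of $C$ and have degree zero. This is impossible, because each connected component of $C$ has positive degree.

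Let $C_1,C_2,\dots$ be the normalizations of the components of $C$ that are neither contracted nor in a block. Suppose $C_j$ has degree $t_j$, genus $g_j$, and $r_j$ points over $\Gamma$. By the claim, each of these points is a marked point or a node joining $C_j$ to a block. Let $s$ be the number of such nodes. Let $r'$ and $r''$ be the numbers of marked points on the noncontracted and on the contracted blocks. Let $\ell\ge1$ be the multiplicity of $\Gamma$ in $f_*[C]$. Then
\[
\sum t_j=t-\ell,\qquad\sum r_j=r-r'-r''+s,\qquad\sum(g_j-1)\le g-1-s+\#\{\text{blocks}\}.
\]
The last inequality comes from computing $\chi(\cO_C)$: each block has arithmetic genus at least $0$, and each connected contracted piece away from $\Gamma$ is attached by at least one node. There are at most $\ell$ noncontracted blocks, and by the claim at most $r''$ contracted ones.

By (A1), the image of $C_j$ varies in a family of dimension at most $2t_j+g_j-1+r_j$. The bound is strict if $C_j$ multiply covers its image. A contracted block is attached to some $C_j$. So these images, together with the positions of the $r'$ marked points on noncontracted blocks, determine a point of $\Delta$ up to finitely many choices. Therefore
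\begin{align*}
\dim\Delta&\le\sum_j(2t_j+g_j-1+r_j)+r'\\
&\le(2t+g-1+r)-2\ell-r''+\#\{\text{blocks}\}\ \le\ \dim\cV(g,\mu)-\ell .
\end{align*}
Since $\Delta$ is a divisor, equality holds throughout. In particular each contracted block carries exactly one marked point. Moreover, the $C_j$ are normalizations of general members of families of the maximal dimension in (A1), and these curves and the $r'$ points all vary independently.

Finally, the $r_j$ points of contact of $C_j$ move independently on $\Gamma$. Indeed, $C_j$ is immersed, by (A1). If $N$ is its normal bundle, the first order deformations that fix the points and orders of contact lie in $H^0(N\otimes f^*\cO(-1))$. This line bundle has degree $2t_j+2g_j-2$, so the space has dimension $2t_j+g_j-1$. That is $r_j$ less than the dimension of the family.

Each marked point outside the noncontracted blocks has the same image as one of these points of contact, namely itself or a node of its block. Different marked points give different points of contact. Hence $\Delta$ dominates $\Gamma^r$.
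\end{proof}

\begin{proof}[Proof of Proposition \ref{recprop}]
A reduced curve of degree $t$ has genus $g\ge1-t$. So $\dim\cV(g,\mu)>r$, and $W_0(g,\mu)=0$.

By Lemma \ref{dominant}, the components of the divisor of $c$ and their multiplicities can be read off on a general fiber over $\Gamma^r$. On that fiber, $c$ is a nonzero constant times the value of $F$ at a general point of $\Gamma$. So (A2) of the Appendix gives an equality of invariant cycles
\[
\operatorname{div}(c)=\sum_{J,\,b}\frac{b_1\cdots b_s}{s!}\;\iota_*\big[\cV(g-s+1,(\mu_J,b))\times\Gamma^{r-|J|}\big].
\]
Here $\iota$ multiplies the form by $z_3$, forgets the $s$ new points of contact, and takes the $q_i$ with $i\notin J$ from the second factor. The factor $1/s!$ accounts for the ordering of the new points. (For $t=1$ the equality just says that $\Gamma$ is a reduced point of each pencil of lines through a point of $\Gamma$.)

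The left side has class $(\eta-\sum\mu_i\theta_i)\cap[\cV(g,\mu)]$, and $\iota^*\eta=\eta$ because $x_3=0$. Multiplying by $\eta^j$ and pushing forward to $\Gamma^r$ gives (\ref{rec}).
\end{proof}

\step{Example}
Put $x_1=x_2=0$, so that $\theta_i^2=0$. Write $W=\sum_jW_jv^j$ and $\Sigma=\sum\mu_i\theta_i$. The recursion gives $W=v/(1-v\Sigma)$ for lines, $v^3/(1-v\Sigma)$ for conics of genus $0$, and $v^2(2+v\Sigma)/(1-v\Sigma)$ for pairs of lines. For rational cubics with $\mu=(1,1,1)$, the terms $b=(1,1)$, $(2)$ and $(1)$ give
\[
W=\frac{v\,\big(3v^4+4v^4+(3v^4+2v^5\Sigma)\big)}{1-v\Sigma},\qquad\frac1{3!}\int_{\Gamma^3}W=12\,v^8 .
\]
This recovers the $12$ rational cubics through eight points.

\section{Applications}

\step{Closed formulas in low genus}
In several cases $V$ is all of $\PP_t$ or a hypersurface in it, and the recursion is not needed.

\begin{prop}\label{closedprop}
Let $t=g+2$. In the cases listed below,
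\begin{equation}\label{closed}
\sum_\nu\sigma_\nu\,s_\nu(x)=Q(x)\prod_{i_1+i_2+i_3=t}\frac1{1-i_1x_1-i_2x_2-i_3x_3}.
\end{equation}
\begin{enumerate}
\item[(a)] For $g=0,1$ with unspecified complex structure, $Q=1$.
\item[(b)] For $g=1$ with fixed $j$ invariant, $Q=q\,(1-x_1-x_2-x_3)$. Here $q=4$ if $j=0$, $q=6$ if $j=1728$, and $q=12$ otherwise.
\item[(c)] For $g=2$ with unspecified complex structure, $Q=27-36(x_1+x_2+x_3)$.
\end{enumerate}
\end{prop}

\begin{proof}
In case (a) we have $V=\PP_t$, and the left side is the Segre class of the space of forms. In the other cases $V$ is the hypersurface defined by an $SL_3$-invariant of degree $q$. In (b) this is one of the two basic invariants of a cubic, of degrees $4$ and $6$, or a combination of their powers of degree $12$. In (c) it is the discriminant of a quartic, with $q=27$. Such a hypersurface has class $q\big(\eta-\frac t3(x_1+x_2+x_3)\big)$, which gives the factor $Q$.
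\end{proof}

This completes the proof of Theorem \ref{minimal}.

\step{The first two degrees in every genus}
By (\ref{main}), a minimal invariant vanishes if $k<D$. The next two values of $k$ involve only the ordinary degree of $V$.

\begin{prop}\label{firsttwo}
Let $k=d-g+4$ and $\rho=n+g-d$. If $k=D$, then
\[
N_d(a)=\deg V\cdot K_{(\rho,\rho,\rho),\,a}.
\]
If $k=D+1$, then
\[
N_d(a)=(g+2)\deg V\cdot\Big(\frac k3\,K_{(\rho+1,\rho,\rho),\,a}-\sum_{i=1}^kK_{(\rho,\rho,\rho),\,a-1_{\{i\}}}\Big).
\]
\end{prop}

\begin{proof}
Clearly $\sigma_\emptyset=\deg V$. The integral of $\big(\eta-\frac t3(x_1+x_2+x_3)\big)^{D+1}$ over $V$ is a symmetric linear form in $x$. As in (\ref{shift}), it is unchanged when the same constant is added to all the $x_\alpha$, so it is zero. Hence $\sigma_{(1)}=\frac t3(D+1)\deg V$. Now use (\ref{main}).
\end{proof}

For unspecified complex structure these are the degrees $d=5g+1$ and $d=5g+2$, and $\deg V$ is a Severi degree. For instance $\deg V_{5,3}=7915$. So $5\cdot7915=39575$ genus three curves of degree $16$ in $\PP^{15}$ meet $11$ general points and $6$ general lines. For a fixed general complex structure of genus two or three, $\deg V$ is computed in \cite{Z1,Z2}, and the proposition carries those numbers over to higher dimensions.

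\step{Curves through points}
If $a=0$, then $K_{\lambda,a-1_I}$ vanishes unless $I=\emptyset$ and $\lambda=0$. Put $l=-\rho$. Condition (\ref{dim}) for a minimal problem becomes
\[
k=D+3l,\qquad n=D-4+2l,\qquad d=D+g-4+3l,
\]
and (\ref{main}) reduces to $N_d=\sigma_{(l,l,l)}$. Taking $D=4g+5$ proves Proposition \ref{points}.

To evaluate $\sigma_{(1,1,1)}$, let the $x_\alpha$ be the Chern roots of $U^*$, where $U$ is the tautological bundle on $\Gr(3,4)=\PP^3$, and integrate over $\PP^3$. Then $x_1+x_2+x_3$ is the hyperplane class $H$. The sequence $0\to U\to\cO^4\to\cO(1)\to0$ shows that the product in (\ref{closed}) is $c(\Sym^tU)^{-1}=(1+H)^{\binom{t+2}3}$. Reading off the coefficient of $H^3$ gives the last column of the following table.
\[
\begin{tabular}{l|cc|cc}
 & $(n,d,k)$ & $l=0$ & $(n,d,k)$ & $l=1$\\ \hline
$g=1$, fixed $j\ne0,1728$ & $(4,5,8)$ & $12$ & $(6,8,11)$ & $900$\\
$g=1$ & $(5,6,9)$ & $1$ & $(7,9,12)$ & $120$\\
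$g=2$ & $(9,11,13)$ & $27$ & $(11,14,16)$ & $23940$
\end{tabular}
\]

\step{A check in genus zero}
For $g=0$, formula (\ref{closed}) gives $\sigma_{(1)}=4$, $\sigma_{(2)}=11$, $\sigma_{(1,1)}=6$ and $\sigma_{(1,1,1)}=4$. In $\PP^3$, formula (\ref{main}) then gives
\begin{itemize}
\item $12-8=4$ conics through two points meeting four lines;
\item $17-16+4=5$ twisted cubics through five points meeting two lines;
\item $4$ rational quartics through eight points.
\end{itemize}
These are the classical values.

\step{Plane curves in $\PP^n$}
The recursion (\ref{rec}) holds in every degree, so it also counts the curves in $\PP^n$ that lie in a varying plane. For $n=3$, and degree large compared with the number of nodes, such counts were obtained by Laarakker \cite{La}.

\begin{prop}
Let $t\ge2$, and define $\sigma_\nu$ by (\ref{sigma}) with $V=V_{t,g}$ and $D=3t+g-1$. Let $c_1,\dots,c_k\ge2$ satisfy $\sum(c_i-1)=D+3(n-2)$. The number of irreducible plane curves of degree $t$ and genus $g$ in $\PP^n$ meeting general linear spaces of codimensions $c_i$ is
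\[
\sum_I\ \sum_{|\nu|=k-D-|I|}(-1)^{|\nu|}\,t^{|I|}\,\sigma_\nu\,K_{(n-2-\nu_3,\,n-2-\nu_2,\,n-2-\nu_1),\;(c_1-2,\dots,c_k-2)+1_I}.
\]
\end{prop}

\begin{proof}
These curves form a bundle with fiber $V_{t,g}$ over $\Gr(3,n+1)$. If $y$ denotes the Chern roots of the dual tautological bundle, then $x=-y$. The universal curve has class $\eta+tH$ in the universal plane. So meeting a linear space of codimension $c$ is the class $\eta\,h_{c-2}(y)+t\,h_{c-1}(y)$. By Kleiman's theorem the count is the integral of the product of these classes. Expanding the product and using the duality of Schubert classes gives the formula.
\end{proof}

For conics meeting eight lines in $\PP^3$ this gives the classical number $-4+96-448+448=92$.

\section{Appendix}

We state the results of Caporaso and Harris used above. Let $\mu=(\mu_1,\dots,\mu_r)$ and $b=(b_1,\dots,b_s)$ be sequences of positive integers with $|\mu|+|b|=t$, and let $q_1,\dots,q_r$ be general points of the line $\Gamma$. Consider the reduced curves of degree $t$ and genus $g$, not containing $\Gamma$, whose normalization $f$ satisfies
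\[
f^*\Gamma=\sum_i\mu_ip_i+\sum_ib_ip_i',\qquad f(p_i)=q_i .
\]
Let $V(g;\mu,b)(q)\subset\PP_t$ be the closure of this locus.

\medskip\noindent
{\bf (A1)} \cite[Propositions 2.1 and 2.2]{CH}. The variety $V(g;\mu,b)(q)$ has pure dimension $2t+g-1+s$. A general member of each component is nodal and smooth along $\Gamma$, and its $r+s$ points of contact are distinct.

\medskip\noindent
{\bf (A2)} \cite[Theorems 1.2 and 1.3]{CH}. The hyperplane of curves through a further general point of $\Gamma$ cuts $V(g;\mu,\emptyset)(q)$ in the cycle
\[
\sum_{J,\,b}b_1\cdots b_s\,\big[\,\Gamma+V(g-s+1;\mu_J,b)(q_J)\,\big],
\]
where $J$ runs over the subsets of $\{1,\dots,r\}$ and $b$ over the partitions of $t-1-|\mu_J|$.

\end{document}
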